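\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator\Tr{Tr}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Lindeberg--Feller theorem for sums of rank one matrices]
{A Lindeberg--Feller Theorem for Linear Eigenvalue Statistics of Sums of Independent Matrices of Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the matrices $M_n=\sum_{\alpha=1}^m\tau_\alpha y_\alpha\otimes y_\alpha$, where $\tau_\alpha\in\R$, $m/n\to c$, and the $y_\alpha$ are independent copies of an isotropic vector $y\in\R^n$. No symmetry or independence of the components is assumed. Suppose that $n\Var\{|y|^2\}\to\theta$ and $n^2\E(y_1,y_2)^4\to3+\kappa$. We prove the Central Limit Theorem for linear eigenvalue statistics of $M_n$ under three conditions of Lindeberg type, and we show that for $\tau_\alpha=1$, $c>0$ these conditions are also necessary. The limiting variance is explicit and depends on the law of $y$ only through $\theta$ and $\kappa$. The theorem applies to all isotropic log-concave vectors and to tensor products of spherical vectors. It contains the theorem of Gu\'edon, Lytova, Pajor and Pastur on very good vectors, for which it also lowers the regularity of test functions from $H_{2+\delta}$ to $H_{3/2+\delta}$.
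\end{abstract}

\maketitle

\section{Introduction: Problem and Main Results}

For each $n$ let $y=y^{(n)}$ be a random vector of $\R^n$ which is \emph{isotropic}, that is, $\E\,y\otimes y=n^{-1}I$. We do not require $\E y=0$. Let $y',y_1,\dots,y_m$ be independent copies of $y$, let $\tau_1,\dots,\tau_m$ be real numbers, and put
\begin{equation}\label{M}
M_n=\sum_{\alpha=1}^m\tau_\alpha\,y_\alpha\otimes y_\alpha,\qquad
\sigma_m=\frac1m\sum_{\alpha=1}^m\delta_{\tau_\alpha}.
\end{equation}
We assume throughout that, as $m,n\to\infty$,
\begin{equation}\label{reg}
m/n\to c\in[0,\infty),\qquad \sigma_m\to\sigma\ \text{ weakly},\qquad
\sup_m\int\tau^2\sigma_m(d\tau)<\infty .
\end{equation}
The \emph{linear eigenvalue statistic} with test function $\varphi$ and its centered version are
\[
\NN_n[\varphi]=\Tr\varphi(M_n),\qquad \NN_n^\circ[\varphi]=\NN_n[\varphi]-\E\NN_n[\varphi].
\]

The Law of Large Numbers for $\NN_n$ needs very little. The vector $y$ is called \emph{good} if $\Var\{(Ay,y)\}=o(1)\|A\|^2$ uniformly in the matrix $A$. For good vectors and bounded continuous $\varphi$, Pajor and Pastur \cite{PP} proved that $n^{-1}\NN_n[\varphi]\to\int\varphi\,dN$ in probability. Here $N$ is the Marchenko--Pastur law \cite{MP}. Its Stieltjes transform $f$ is the only solution of
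\begin{equation}\label{MPE}
\frac1{f(z)}=-z+c\int\frac{\tau\,\sigma(d\tau)}{1+\tau f(z)}
\end{equation}
which is analytic off the real axis and satisfies $\Im f(z)\Im z>0$.

The Central Limit Theorem (CLT) is well understood when the components of $y$ are independent \cite{BS,LP,Sh}. Gu\'edon, Lytova, Pajor and Pastur \cite{GLPP} proved it for the following vectors with dependent components.

\begin{definition}\label{d:very}
An isotropic vector $y=(y^1,\dots,y^n)$ is \emph{very good} if its law is unconditional (invariant under sign changes of the components), if for $j\ne k$
\begin{align*}
a_{2,2}&:=\E(y^jy^k)^2=n^{-2}+an^{-3}+o(n^{-3}),\\
\kappa_4&:=\E(y^j)^4-3a_{2,2}=bn^{-2}+o(n^{-2}),
\end{align*}
and if $\E|(Ay,y)-n^{-1}\Tr A|^4\le C\|A\|^4n^{-2}$ for all matrices $A$.
\end{definition}

Their theorem concerns weights $\tau_\alpha\ge0$ with a bounded fourth moment and test functions from the Sobolev space $H_s$, $s>2$. Later work deals with elliptical vectors \cite{HLLZ}, with tensor products of two vectors \cite{Ly,DL,DK}, and with self-normalized vectors having i.i.d.\ entries, for which a necessary and sufficient tail condition was found in \cite{LPXZ}. The most general framework known to us is that of Yin and Zhou \cite{YZ}, which also allows a non-trivial covariance matrix. They assume a stability property of the fourth cumulant tensor, bounds on all moments of quadratic forms, and confinement of the spectrum with overwhelming probability. Their corrections are expressed through a model-dependent fourth order kernel, which reduces to a scalar in their application to sphericity testing, and they give examples indicating that such conditions are close to necessary.

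Our aim is to find the exact conditions in the isotropic case. It turns out that neither a structure of the fourth moment tensor nor concentration of quadratic forms at the rate $n^{-1/2}$ is needed. Write $\|A\|_2$ for the Hilbert--Schmidt norm and set
\begin{equation}\label{par}
\begin{gathered}
\theta_n=n\Var\{|y|^2\},\qquad \kappa_n=n^2\E(y,y')^4-3,\\
\eps_n=n\sup_{\|A\|_2\le1}\Var\{(Ay,y)\}.
\end{gathered}
\end{equation}

\begin{definition}\label{d:lind}
A sequence of isotropic vectors is \emph{regular} if the limits $\theta=\lim\theta_n$ and $\kappa=\lim\kappa_n$ exist and are finite. A regular sequence is a \emph{Lindeberg sequence} if for every $\delta>0$
\begin{align}
&n\,\E\big\{(|y|^2-1)^2\,\one_{||y|^2-1|>\delta}\big\}\to0,\tag{L1}\label{L1}\\
&n^2\,\E\big\{(y,y')^4\,\one_{|(y,y')|>\delta}\big\}\to0,\tag{L2}\label{L2}\\
&\eps_n\to0.\tag{L3}\label{L3}
\end{align}
\end{definition}

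Regularity plays the role of the normalization of the variance in the classical CLT. Indeed, if $\tau_\alpha=1$, then $\Var\{\Tr M_n\}=m\theta_n/n$, and if also $|y|=1$, then $\Var\{\Tr M_n^2\}=2m(m-1)(2+\kappa_n)/n^2$. Regularity already implies $\eps_n=O(1)$ (Lemma \ref{l:tensor}), whereas very good vectors have $\eps_n=O(n^{-1})$.

We use two classes of test functions. The first is $H_s$, with the norm given by $\|\varphi\|_s^2=\int(1+2|k|)^{2s}|\widehat\varphi(k)|^2dk$. The second is the class $\mathcal C$ of infinitely differentiable functions on the circle $\R\cup\{\infty\}$. It contains the Schwartz class and the functions $r_z(\lambda)=(\lambda-z)^{-1}$, $\Im z\ne0$. For $\varphi\in\mathcal C$ we write
\[
\varphi=\sum_{k\in\mathbb Z}d_k\zeta^k,\qquad \zeta(\lambda)=\frac{\lambda-i}{\lambda+i},\qquad
\|\varphi\|_{\mathcal C}=\sum_{k\in\mathbb Z}(1+|k|)^{k_0}|d_k|,
\]
where $k_0\ge1$ is a sufficiently large absolute constant.

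\begin{lemma}\label{l:var}
Let $y$ be isotropic and assume \eqref{reg}.

\textup{(i)} If $\theta_n$ and $\kappa_n$ are bounded, then $\Var\{\NN_n[\varphi]\}\le C\|\varphi\|_{\mathcal C}^2$.

\textup{(ii)} If $\eps_n=O(n^{-1})$ and $s>3/2$, then $\Var\{\NN_n[\varphi]\}\le C\|\varphi\|_s^2$.

\noindent The constants do not depend on $n$ and $\varphi$.
\end{lemma}

To describe the limiting variance, put
\begin{align}
w(z_1,z_2)&=c\int\frac{\tau^2f(z_1)f(z_2)\,\sigma(d\tau)}{(1+\tau f(z_1))(1+\tau f(z_2))},\label{w}\\
\Lambda(w)&=-2\log(1-w)+(\theta-2)w+\frac\kappa2w^2.\label{La}
\end{align}
We have $|w(z_1,z_2)|<1$ for non-real $z_1,z_2$ (see \eqref{rho}). Our first main result is the following.

\begin{theorem}\label{t:clt}
Let $y$ be a Lindeberg sequence and assume \eqref{reg}. For every real $\varphi\in\mathcal C$ the limit $V[\varphi]=\lim\Var\{\NN_n[\varphi]\}$ exists, and $\NN_n^\circ[\varphi]$ converges in distribution to the centered Gaussian law with variance $V[\varphi]$. We have $V[\varphi]=V[\varphi,\varphi]$, where $V[\cdot,\cdot]$ is the unique continuous symmetric bilinear form on $\mathcal C$ such that $V[1,\cdot]=0$ and
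\begin{equation}\label{cov}
V[r_{z_1},r_{z_2}]=C(z_1,z_2):=\frac{\partial^2}{\partial z_1\partial z_2}\Lambda(w(z_1,z_2)).
\end{equation}
If $\eps_n=O(n^{-1})$, the same holds for all real $\varphi\in H_s$, $s>3/2$, with $V$ extended by continuity.
\end{theorem}

\begin{remark}
Let $\varphi\in C_c^\infty$, or $\varphi\in H_s\cap L^1$ in the second case. Approximating $\varphi$ by its Poisson integral $\pi^{-1}\int\varphi(\lambda)\Im r_{\lambda+i\eta}\,d\lambda$, we get, with $z_j=\lambda_j+i\eta$,
\[
V[\varphi]=\lim_{\eta\downarrow0}\frac1{2\pi^2}\iint\Re\big[C(z_1,\overline{z_2})-C(z_1,z_2)\big]\varphi(\lambda_1)\varphi(\lambda_2)\,d\lambda_1d\lambda_2 .
\]
By \eqref{MPE}, $1-w=f(z_1)f(z_2)(z_1-z_2)/(f(z_1)-f(z_2))$. Very good vectors form a Lindeberg sequence with $\theta=a+b+2$, $\kappa=0$ and $\eps_n=O(n^{-1})$ (Lemma \ref{l:very}). We thus recover the theorem of \cite{GLPP} and its variance formula, now for $s>3/2$ and for weights of either sign with a bounded second moment.
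\end{remark}

\begin{remark}
Let $\tau_\alpha=1$ and $c>0$. If
\[
\varphi(1+c+2\sqrt c\cos\vartheta)=\varphi_0+2\sum_{k\ge1}\varphi_k\cos k\vartheta,
\]
then
\begin{equation}\label{cheb}
V[\varphi]=\theta\varphi_1^2+(4+2\kappa)\varphi_2^2+2\sum_{k\ge3}k\varphi_k^2 .
\end{equation}
Indeed, with $x(z)=\sqrt c\,f(z)/(1+f(z))$ we have $w=x(z_1)x(z_2)$ and $z=1+c-\sqrt c\,(x+x^{-1})$. Hence the $k$th coefficient of $\log(\lambda-z)$ is $-(-x)^k/k$, and \eqref{cheb} agrees with \eqref{cov}.
\end{remark}

Our second main result is a converse. It also shows that two test functions decide the matter.

\begin{theorem}\label{t:conv}
Let $y$ be a regular sequence, let $\tau_\alpha=1$ and $m/n\to c>0$. The following are equivalent.

\textup{(a)} Conditions \eqref{L1}, \eqref{L2} and \eqref{L3} hold.

\textup{(b)} For every real $\varphi\in\mathcal C$, $\NN_n^\circ[\varphi]$ converges in distribution to the centered Gaussian law with variance \eqref{cheb}.

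\textup{(c)} After subtraction of suitable constants, $\Tr M_n$ and $\Tr(M_n^2-2(1+c)M_n)$ converge in distribution to the centered Gaussian laws with variances $c\theta$ and $(4+2\kappa)c^2$, respectively.
\end{theorem}

A principal motivation of \cite{GLPP} was the case of log-concave vectors, where the CLT was obtained under the additional conditions of Definition \ref{d:very}. Theorem \ref{t:clt} and the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL} give it in general.

\begin{corollary}\label{c:lc}
Let $y$ be any sequence of centered isotropic log-concave vectors and assume \eqref{reg}. Then $\theta_n$ is bounded. Along every subsequence on which $\theta_n\to\theta$, the conclusion of Theorem \ref{t:clt} holds with $\kappa=0$ for all real $\varphi\in C^1$ such that $\varphi'$ vanishes at infinity. In particular, it holds for $\varphi\in H_s$, $s>3/2$.
\end{corollary}

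We do not claim that the regularity required of $\varphi$ is optimal, and we prove the converse only for equal weights.

Section \ref{s:vec} treats examples and proves Corollary \ref{c:lc}. Lemma \ref{l:var} is proved in Section \ref{s:var}, and Theorems \ref{t:clt} and \ref{t:conv} in Sections \ref{s:clt} and \ref{s:conv}. The resolvent estimates used in Section \ref{s:clt} are collected in Section \ref{s:aux}.

\section{Isotropic random vectors and the Lindeberg conditions}\label{s:vec}

For complex vectors and tensors, $(u,v)=\sum u_jv_j$ is the bilinear pairing and $|u|$ is the Euclidean norm. The letter $C$ denotes constants independent of $n$. Put $X=y\otimes y-n^{-1}I$, define $X'$ and $X_\alpha$ likewise, and let
\[
\K A=\E\{X\Tr XA\},\qquad Q(A,B)=\E\{\Tr XA\,\Tr XB\},\qquad Q(A)=Q(A,\overline A).
\]
Thus $Q(A)=\Var\{(Ay,y)\}$. When $A$ and $B$ are random, these expectations are taken over $y$ only. The operator $\K$ is positive semidefinite with norm $\eps_n/n$, so that for all complex $A$
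\begin{equation}\label{Q}
Q(A)\le\frac{\eps_n}n\|A\|_2^2,\qquad \|\K A\|_2^2\le\frac{\eps_n}nQ(A).
\end{equation}

\begin{lemma}\label{l:tensor}
For any random vector $y$ with enough moments, any non-random complex matrix $A$ and any integer $k\ge1$,
\begin{align}
\E|(Ay,y')|^{2k}&\le\|A\|^{2k}\,\E(y,y')^{2k},\label{bil}\\
\E|(Ay,y)|^2&\le\|A\|_2^2\,\big(\E(y,y')^4\big)^{1/2}.\label{quad}
\end{align}
In particular, $\eps_n\le(3+\kappa_n)^{1/2}$.
\end{lemma}

\begin{proof}
Let $S=\E\,y^{\otimes2k}$, so that $|S|^2=\E(y,y')^{2k}$. The left side of \eqref{bil} is $(S,(A^{\otimes k}\otimes\overline A{}^{\otimes k})S)$. The left side of \eqref{quad} is $(S,A\otimes\overline A)$ with $k=2$. Apply the Schwarz inequality.
\end{proof}

We use two facts about log-concave vectors. By \cite[Theorem 1.1]{BKL}, a centered isotropic log-concave $y$ satisfies, for all locally Lipschitz square integrable $F$,
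\begin{equation}\label{KLS}
\Var\{F(y)\}\le Cn^{-1}\E|\nabla F(y)|^2
\end{equation}
with an absolute constant (for quadratic $F$ see also \cite{Le}). By \cite{Bo}, a polynomial $P$ of degree at most $d$ in a log-concave vector satisfies $\E|P|^q\le C(d,q)(\E|P|)^q$.

\begin{lemma}\label{l:lc}
Centered isotropic log-concave vectors satisfy \eqref{L1}, \eqref{L2} and
\[
\theta_n=O(1),\qquad \eps_n=O(n^{-1}),\qquad\kappa_n=O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Applied to quadratic forms, \eqref{KLS} gives the bounds on $\theta_n$ and $\eps_n$. The moment comparison gives $\E(|y|^2-1)^4\le Cn^{-2}$ and $\E(y,y')^{2k}\le C_kn^{-k}$, hence \eqref{L1} and \eqref{L2}.

For $\kappa_n$ we use a Stein kernel, constructed as in \cite{CFP}. (The link between \eqref{KLS} and the normality of $(y,y')$ was found in \cite{JLV}.) By \eqref{KLS}, $|\E\,y^jF(y)|\le Cn^{-1}(\E|\nabla F|^2)^{1/2}$ for polynomials $F$. The Riesz theorem provides a matrix $\Theta=\Theta(y)$ such that $\E\,yF(y)=\E\,\Theta\nabla F(y)$ and $\E\|\Theta\|_2^2\le C/n$. Then $\E\Tr\Theta=1$, $\E(\Tr\Theta)^2\le C$, and
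\[
\E(y,y')^4=3\,\E\{(y,y')^2(\Theta y',y')\}.
\]
By \eqref{Q} and the Schwarz inequality, replacing $(\Theta y',y')$ by $n^{-1}\Tr\Theta$ costs $O(n^{-5/2})$. What remains is $3n^{-2}\E\{|y|^2\Tr\Theta\}=3n^{-2}(1+O(n^{-1/2}))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lc}]
By Lemma \ref{l:lc}, Theorem \ref{t:clt} applies to $\varphi\in C_c^\infty$. The gradient of $\NN_n[\varphi]$ in $y_\alpha$ is $2\tau_\alpha\varphi'(M_n)y_\alpha$, so the tensorized form of \eqref{KLS} gives $\Var\{\NN_n[\varphi]\}\le C\sup|\varphi'|^2$. Derivatives of functions from $C_c^\infty$ are uniformly dense among continuous functions vanishing at infinity. The result follows by approximation, as at the end of Section \ref{s:clt}.
\end{proof}

\begin{lemma}\label{l:very}
Very good vectors form a Lindeberg sequence with $\theta=a+b+2$, $\kappa=0$ and $\eps_n=O(n^{-1})$.
\end{lemma}

\begin{proof}
For real symmetric $A$, unconditionality gives
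\[
Q(A)=(a_{2,2}-n^{-2})(\Tr A)^2+2a_{2,2}\|A\|_2^2+\kappa_4\sum_jA_{jj}^2 .
\]
This yields $\theta$ and the bound on $\eps_n$. The last condition of Definition \ref{d:very} with $A=I$ gives \eqref{L1}.

The product $(y,y')$ has the law of $\sum_j\pm y^jy'^j$ with independent random signs. Let $\xi=n\sum_j(y^jy'^j)^2$. Then $\E\xi=1$ and $\E\xi^2\to1$, so $\xi\to1$ in $L^2$. Averaging over the signs, we find $n^2\E(y,y')^4=3\E\xi^2+O(n^{-1})\to3$. By the Khinchine inequality, the left side of \eqref{L2} is at most $C\E\{\xi^2\min(1,\xi/(n\delta^2))\}$, which tends to zero.
\end{proof}

Here is an example with $\kappa\ne0$. Fix $k\ge2$, let $n=d^k$, and let $y$ be the tensor product of $k$ independent vectors uniform on the unit sphere of $\R^d$. For one factor $u$, the operator $A\mapsto\E\{(Au,u)\,u\otimes u\}$ has the simple eigenvalue $1/d$, with eigenvector $I$, and its other eigenvalues are $2/(d(d+2))$ and $0$. Taking tensor powers, we find
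\[
\theta_n=0,\quad \eps_n=\frac2{d+2},\quad 3+\kappa_n=\Big(\frac{3d}{d+2}\Big)^k,\quad \E(y,y')^6\le\frac{15^k}{n^3}.
\]
Thus Theorem \ref{t:clt} holds with $\theta=0$ and $\kappa=3^k-3$, although $n\eps_n\to\infty$. For $k=2$ this model was studied in \cite{DL,DK}.

None of the three conditions follows from the other two. Each of the next sequences is regular and violates exactly one of them, so assertion (b) of Theorem \ref{t:conv} fails for it.

(1) Let $y$ be rotation invariant, with $|y|^2$ equal to $0$ or $2$ with probability $1/(2n)$ each, and to $1$ otherwise. Then \eqref{L1} fails.

(2) For $n=4^j$ there are $n/2+1$ orthonormal bases of $\R^n$ such that vectors from different bases have scalar product $\pm n^{-1/2}$ \cite{CCKS}. Let $y$ be uniform on these vectors and their negatives. Then $\E(y,y')^4=3/(n(n+2))$. If $u$ is uniform on the sphere, it follows that $|\E y^{\otimes4}-\E u^{\otimes4}|^2=0$, so $y$ and $u$ have the same moments up to order five. Yet \eqref{L2} fails, because $|(y,y')|=1$ with probability $2/(n(n+2))$.

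(3) Let $r\to\infty$ and $r/n\to0$. With probability $r/n$ take $y$ uniform on the unit sphere of a fixed $r$-dimensional subspace, and otherwise uniform on the unit sphere of its orthogonal complement. This vector is good, and $\theta=0$, $\kappa=3$, $n^2\E(y,y')^6\to0$. Testing on the projection onto the subspace gives $\eps_n\ge1-r/n$, so \eqref{L3} fails.

\section{Proof of Lemma \ref{l:var}}\label{s:var}

Let $z=\lambda+i\eta$, $\eta>0$, $G=(M_n-z)^{-1}$ and $\G=\E G$. A superscript $\alpha$ means that $\tau_\alpha$ is replaced by $0$. Put
\[
\beta_\alpha(x)=\frac{\tau_\alpha}{1+\tau_\alpha x},\qquad u_\alpha=G^\alpha y_\alpha,\qquad q_\alpha=(G^\alpha y_\alpha,y_\alpha),\qquad b_\alpha=\beta_\alpha(q_\alpha).
\]
We have $\Im\beta_\alpha(x)=-|\beta_\alpha(x)|^2\Im x$, hence $|\beta_\alpha(x)|\le|\Im x|^{-1}$, and
\begin{equation}\label{beta}
\beta_\alpha(x)-\beta_\alpha(x')=\beta_\alpha(x)\beta_\alpha(x')(x'-x).
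\end{equation}
The rank one perturbation formula and the equality $\Im q_\alpha=\eta|u_\alpha|^2$ give
\begin{equation}\label{r1}
\begin{gathered}
\Delta_\alpha:=G-G^\alpha=-b_\alpha u_\alpha\otimes u_\alpha,\qquad
\|\Delta_\alpha\|_2=|b_\alpha||u_\alpha|^2\le\eta^{-1},\\
b_\alpha u_\alpha=\tau_\alpha Gy_\alpha,\qquad b_\alpha=\tau_\alpha-\tau_\alpha^2(Gy_\alpha,y_\alpha).
\end{gathered}
\end{equation}
We use the Efron--Stein inequality in the following form. If $\xi$ is a function of $y_1,\dots,y_m$ and $\xi_{(\alpha)}$ does not depend on $y_\alpha$, then
\begin{equation}\label{ES}
\Var\{\xi\}\le\sum_\alpha\E|\xi-\xi_{(\alpha)}|^2.
\end{equation}

In place of the trace of the resolvent we work with
\[
\Xi(z)=\NN_n[a_z],\qquad a_z(\mu)=\arg(\mu-z)\in(-\pi,0).
\]
Since $\det(M_n-z)=(1+\tau_\alpha q_\alpha)\det(M_n^\alpha-z)$, we have $\Xi-\Xi^\alpha=\arg(1+\tau_\alpha q_\alpha)$. The branch is the principal one, because both sides are continuous in $z$ and vanish as $z\to i\infty$. If $\Im x>0$, the arguments of $1+\tau_\alpha x$ and $1+\tau_\alpha q_\alpha$ are both in $[0,\pi)$ or both in $(-\pi,0]$. Therefore
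\begin{equation}\label{arg}
\Xi-\Xi^\alpha-\arg(1+\tau_\alpha x)=\arg\big(1+\beta_\alpha(x)(q_\alpha-x)\big).
\end{equation}
Now $|\arg(1+x)|\le\pi|x|$. Hence, for any $x_\alpha$ in the upper half-plane that do not depend on $y_\alpha$,
\begin{equation}\label{varXi}
\Var\{\Xi(z)\}\le\pi^2\sum_\alpha\E\big\{|\beta_\alpha(x_\alpha)|^2|q_\alpha-x_\alpha|^2\big\}.
\end{equation}

Let $f_n$ solve \eqref{MPE} with $m/n$ and $\sigma_m$ in place of $c$ and $\sigma$:
\begin{equation}\label{fn}
f_n^{-1}=-z+n^{-1}\sum_\alpha\beta_\alpha(f_n).
\end{equation}
Put $\omega=(1+|z|^2)/\eta$, so that $\omega\ge\max(2,\eta^{-1})$. We write $A\prec B$ if $A\le C\omega^kB$, where $k$ is an absolute constant and $C$ depends only on upper bounds for $m/n$, $n^{-1}\sum\tau_\alpha^2$, $\theta_n$ and $\kappa_n$.

\begin{lemma}\label{l:apr}
If $\theta_n$ and $\kappa_n$ are bounded, then
\begin{equation}\label{apr}
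\E|q_\alpha-f_n|^2\prec n^{-1},\qquad \|\G-f_nI\|_2\prec1.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=p(y)=(\G y,y)/|y|^2$, with $p(0)=f_n$, and $p_\alpha=p(y_\alpha)$. Both $|p|$ and $|f_n|$ are at most $\eta^{-1}$.

\emph{Step 1. Lower bounds.} For a real unit vector $e$ we have $\E|y|^2(y,e)^2\le(1+\sqrt{\theta_n\eps_n})/n$, so $\|\E M_n^2\|\le C$. Since $1=(Ge,(M_n-z)e)$, the Schwarz inequality gives $\E|Ge|^2\ge1/(C(1+|z|^2))$. Also $\Im(\G e,e)=\eta\E|Ge|^2$. The function $f_n$ is the Stieltjes transform of a probability measure with second moment $n^{-1}\sum\tau_\alpha^2+(n^{-1}\sum\tau_\alpha)^2\le C$, and the same argument applies to it. Thus
\begin{equation}\label{low}
\Im p\ge\ell,\qquad \Im f_n\ge\ell,\qquad \ell:=1/(C\omega).
\end{equation}
The imaginary part of \eqref{fn} gives
\begin{equation}\label{rho}
\rho:=\frac{|f_n|^2}n\sum_\alpha|\beta_\alpha(f_n)|^2=1-\frac{\eta|f_n|^2}{\Im f_n}\le1-\eta\ell .
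\end{equation}

\emph{Step 2. Fluctuations of $G$.} Let $F=\E|((G-\G)y,y)|^2$. We have
\[
q_\alpha-p_\alpha=((G^\alpha-\G)y_\alpha,y_\alpha)+p_\alpha(|y_\alpha|^2-1),
\]
and the first term has the law of $((G^\alpha-\G)y,y)$. By \eqref{quad} and \eqref{r1}, the expectation of $|(\Delta_\alpha y,y)|^2$ over $y$ is at most $C/(n\eta^2)$. Hence
\begin{equation}\label{qp}
\E|q_\alpha-p_\alpha|^2\le C\big(F+(n\eta^2)^{-1}\big).
\end{equation}
Take $L>0$ and put $K=\max(2/\ell,\,L+4L^2/\eta)$. Apply \eqref{ES} with $y$ fixed, and use \eqref{bil} on the event $|b_\alpha|\le K$. This gives
\[
F\le\sum_\alpha\E|(\Delta_\alpha y,y)|^2\le\frac{CK^2}{n\eta^4}+\frac C{n\eta^2}\sum_\alpha\PP\{|b_\alpha|>K\}.
\]
If $|\tau_\alpha|\le L$, then by \eqref{r1} the event $|b_\alpha|>K$ forces $|y_\alpha|>2$, which has probability at most $C/n$. There are at most $Cn/L^2$ other indices, and for them this event forces $|q_\alpha-p_\alpha|>\ell/2$. Therefore
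\[
F\le\frac{CK^2}{n\eta^4}+\frac C{n\eta^2}+\frac C{L^2\ell^2\eta^2}\Big(F+\frac1{n\eta^2}\Big).
\]
Choosing $L$ to be a large constant multiple of $1/(\ell\eta)$, we get $F\prec n^{-1}$. By \eqref{qp}, $\E|q_\alpha-p_\alpha|^2\prec n^{-1}$.

\emph{Step 3. An equation for $\G$.} Put
\[
\Sigma_\alpha=\E\{\beta_\alpha(p)\,y\otimes y\},\qquad \Sigma=\sum_\alpha\Sigma_\alpha,\qquad R=(\Sigma-z)^{-1}.
\]
Then $\|\Sigma_\alpha\|\le1/(n\ell)$, $\Im\Sigma\le0$ and $\|R\|\le\eta^{-1}$. The identity $G-R=G(\Sigma-M_n)R$ and \eqref{r1} give
\begin{equation}\label{dyson}
\G-R=\sum_\alpha\big((\E\Delta_\alpha)\Sigma_\alpha+\E\,v_\alpha\otimes y_\alpha\big)R,
\end{equation}
where
\begin{equation}\label{v}
v_\alpha=(\beta_\alpha(p_\alpha)-b_\alpha)u_\alpha=\beta_\alpha(p_\alpha)(q_\alpha-p_\alpha)\,b_\alpha u_\alpha.
\end{equation}
Recall that $|b_\alpha u_\alpha|\le|\tau_\alpha||y_\alpha|/\eta$ and note that $\E|y|^2\one_{|y|>2}\le C/n$. Using the second expression in \eqref{v} if $|y_\alpha|\le2$ and the first otherwise, we get $\E|v_\alpha|^2\prec(1+\tau_\alpha^2)/n$. The components of $\sqrt n\,y_\alpha$ are orthonormal in $L^2$, so by the Bessel inequality
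\begin{equation}\label{bessel}
\|\E\,v_\alpha\otimes y_\alpha\|_2^2\le n^{-1}\E|v_\alpha|^2 .
\end{equation}
It follows that $\|\G-R\|_2\prec1$.

\emph{Step 4. Stability.} We use a mean square form of the hyperbolic contraction which is familiar from the theory of Dyson equations \cite{HRS,AEK}. Put $\tilde p(y)=(Ry,y)/|y|^2$, with $\tilde p(0)=f_n$, and
\[
\phi(x)=\frac{|x-f_n|}{\sqrt{\Im x}},\qquad \|\xi\|_*^2=\E|y|^2|\xi(y)|^2.
\]
By Step 3, $\|p-\tilde p\|_*^2\le\E|(\G-R)y|^2\prec n^{-1}$.

Let $\E'$ be the expectation over $y'$, and let $p'=p(y')$. From \eqref{fn}, \eqref{beta} and the identity $R-f_nI=f_nR(f_n^{-1}I-R^{-1})$ we obtain
\[
|y|^2(\tilde p-f_n)=f_n\sum_\alpha\E'\big\{\beta_\alpha(f_n)\beta_\alpha(p')(p'-f_n)(Ry,y')(y',y)\big\}.
\]
Moreover,
\[
\sum_\alpha\E'\big\{|\beta_\alpha(p')|^2\,\Im p'\,|(Ry,y')|^2\big\}=-\big((\Im\Sigma)Ry,\overline{Ry}\big)\le\Im(Ry,y)=|y|^2\Im\tilde p .
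\]
The Schwarz inequality now gives $|y|^2\phi(\tilde p)^2\le n\rho\,\E'\{\phi(p')^2(y,y')^2\}$. Averaging over $y$ and using isotropy, we get
\[
\|\phi(\tilde p)\|_*\le\sqrt\rho\,\|\phi(p)\|_*.
\]
By \eqref{low}, replacing $\Im\tilde p$ by $\max(\Im\tilde p,\ell)$ increases neither $\phi(\tilde p)$ nor $|p-\tilde p|$. On the convex set $\{\Im x\ge\ell,\ |x|\le2/\eta\}$ the function $\phi$ has a Lipschitz constant $K'\prec1$. Hence $\phi(p)\le\phi(\tilde p)+K'|p-\tilde p|$, and
\[
(1-\sqrt\rho)\|\phi(p)\|_*\prec n^{-1/2}.
\]
By \eqref{rho}, $\|p-f_n\|_*^2\prec n^{-1}$. Since $\PP\{|y|<1/2\}\le C/n$, also $\E|p-f_n|^2\prec n^{-1}$. With Step 2 this proves the first bound in \eqref{apr}.

Step 3 used only that $\Im p\ge\ell$ and $\E|q_\alpha-p_\alpha|^2\prec n^{-1}$. We may therefore repeat it with the constant function $p=f_n$. Then $R=f_nI$, and we get the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:var}]
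(i) By \eqref{varXi} with $x_\alpha=f_n$ and Lemma \ref{l:apr}, $\Var\{\Xi(z)\}\prec1$. The identity $1-\zeta(z)/\zeta(\mu)=2i(\mu-z)/((\mu-i)(z+i))$ shows that
\begin{equation}\label{four}
a_z-a_i=\mathrm{const}(z)-\Im\sum_{k\ge1}k^{-1}\zeta(z)^k\,\zeta^{-k}.
\end{equation}
Thus $\NN_n^\circ[\zeta^{\pm k}]$ is $O(k)$ times a Fourier coefficient of $\Xi-\E\Xi$ on the circle $|\zeta(z)|=1-1/(2k)$. On that circle $\omega\le4/(1-|\zeta(z)|^2)\le8k$. Hence $\Var\{\NN_n[\zeta^{\pm k}]\}\le Ck^{2k_0}$ with an absolute $k_0$. The triangle inequality in $L^2$ gives (i).

(ii) Use \eqref{varXi} with $x_\alpha=g^\alpha:=n^{-1}\Tr G^\alpha$. By \eqref{Q}, $Q(G^\alpha)\le C\Im g^\alpha/(n\eta)$, so
\[
\Var\{\Xi(z)\}\le\frac C{n\eta}\sum_\alpha\tau_\alpha^2\,\E\,\Im\frac{g^\alpha}{1+\tau_\alpha g^\alpha}.
\]
The function $g^\alpha/(1+\tau_\alpha g^\alpha)$ preserves the upper half-plane and behaves like $-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure, and the integral of its imaginary part over $\lambda$ is $\pi$. Consequently $\int\Var\{\Xi(\lambda+i\eta)\}d\lambda\le C/\eta$.

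Let $\nu(\lambda)$ be the centered number of eigenvalues in $(-\infty,\lambda]$. It is a bounded integrable function, and $\Xi-\E\Xi$ is the Poisson integral of $-\pi\nu$. By the Plancherel theorem,
\[
\int e^{-2\eta|k|}\,\E|\widehat\nu(k)|^2dk\le C/\eta .
\]
Following the device of Shcherbina \cite{Sh}, we multiply by $\eta^{2s-3}e^{-\eta}$ and integrate over $\eta>0$. For $s>3/2$ this gives $\int(1+2|k|)^{2-2s}\E|\widehat\nu(k)|^2dk\le C$. For $\varphi\in C_c^\infty$ we have $\NN_n^\circ[\varphi]=-\int\varphi'\nu\,d\lambda$, and (ii) follows from the Schwarz inequality. The general case follows by density.
\end{proof}

\section{Proof of Theorem \ref{t:clt}}\label{s:clt}

In this section and in Section \ref{s:aux} the spectral parameters are fixed and non-real, and constants may depend on them. The estimates of Section \ref{s:var} extend to $\Im z<0$ by conjugation. All estimates are uniform in the indices $\alpha,\gamma$. We abbreviate $\beta_\alpha=\beta_\alpha(f_n)$; these numbers are bounded by \eqref{low}. Let $\E_\alpha$ be the conditional expectation given $y_1,\dots,y_\alpha$, and let $\G_\alpha=\E_\alpha G$.

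We say that random variables $\xi=\xi_{n,\alpha}$ have the \emph{Lindeberg property} if
\[
n\,\E(|\xi|-\delta)_+^2\to0\quad\text{for every }\delta>0 .
\]
Equivalently, $n\E|\xi|^2\one_{|\xi|>\delta}\to0$ for every $\delta>0$. By convexity, this property is preserved by finite sums, bounded factors and conditional expectations. It holds if $\E|\xi|^2=o(n^{-1})$, or $\E|\xi|^4=o(n^{-1})$, or $\xi$ is non-random and tends to zero.

Given $z_1,z_2$, put $f_j=f_n(z_j)$ and
\begin{equation}\label{wa}
s_\gamma=\beta_\gamma(f_1)\beta_\gamma(f_2),\qquad w_\alpha=\frac{f_1f_2}n\sum_{\gamma\le\alpha}s_\gamma .
\end{equation}
By \eqref{rho} and the Schwarz inequality, $|w_\alpha|\le1-1/C$. By \eqref{low}, \eqref{reg} and uniqueness in \eqref{MPE}, $f_n\to f$ and $w_m\to w(z_1,z_2)$.

We need two facts, which are proved in Lemmas \ref{l:lin} and \ref{l:Q}. The first is that $q_\alpha-f_n$ has the Lindeberg property. The second is that
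\begin{equation}\label{Qlim}
\E\big|nQ(\G_\alpha(z_1),\G_\alpha(z_2))-f_1f_2\Lambda'(w_\alpha)\big|\to0 .
\end{equation}

We use a martingale decomposition, as in \cite{BS}. Let $\Im z>0$ and $x_\alpha=\beta_\alpha(q_\alpha-f_n)$. By \eqref{arg},
\[
\NN_n^\circ[a_z]=\sum_\alpha(\E_\alpha-\E_{\alpha-1})\arg(1+x_\alpha).
\]
We have $|\arg(1+x)-\Im x|\le C\min(|x|,|x|^2)$. By \eqref{apr} and the Lindeberg property, $\E\min(|x_\alpha|^2,|x_\alpha|^4)=o(n^{-1})$. Furthermore,
\[
(\E_\alpha-\E_{\alpha-1})q_\alpha=\Tr X_\alpha\G_{\alpha-1}-\Tr(X_\alpha\E_{\alpha-1}\Delta_\alpha),
\]
and the last term has second moment $O(\eps_n/n)$ by \eqref{Q}. Martingale differences are orthogonal, so
\[
\NN_n^\circ[a_z]=\Im\sum_\alpha\xi_\alpha(z)+o(1)\quad\text{in }L^2,\qquad
\xi_\alpha(z)=\beta_\alpha\Tr X_\alpha\G_{\alpha-1}(z).
\]
The martingale differences $\xi_\alpha$ have the Lindeberg property, and $\overline{\xi_\alpha(z)}=\xi_\alpha(\overline z)$. By \eqref{Qlim} we have, in $L^1$,
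\begin{align*}
\sum_\alpha\E_{\alpha-1}\{\xi_\alpha(z_1)\xi_\alpha(z_2)\}
&=\sum_\alpha(w_\alpha-w_{\alpha-1})\Lambda'(w_{\alpha-1})+o(1)\\
&=\Lambda(w(z_1,z_2))+o(1),
\end{align*}
because $w_\alpha-w_{\alpha-1}=O(n^{-1})$ and $\Lambda(0)=0$.

A martingale array is asymptotically normal if it satisfies the Lindeberg condition and its conditional variance converges in probability to a constant \cite[Corollary 3.1]{HH}. Hence the variables $\NN_n^\circ[a_z]$ are asymptotically jointly Gaussian, and their covariances converge to those of the limit:
\begin{equation}\label{cova}
V[a_{z_1},a_{z_2}]=\tfrac12\Re\big[\Lambda(w(z_1,\overline{z_2}))-\Lambda(w(z_1,z_2))\big].
\end{equation}

By \eqref{four}, the map $z\mapsto a_z-a_i$ takes values in $\mathcal C$ and is smooth for the norm $\|\cdot\|_{\mathcal C}$. Taking its Fourier coefficients on a circle $|\zeta(z)|=\mathrm{const}$, we see that its values and the constants span a dense subspace of $\mathcal C$. For real $\varphi,\psi$ and $x$,
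\[
\big|\E e^{ix\NN_n^\circ[\varphi]}-\E e^{ix\NN_n^\circ[\psi]}\big|\le|x|\,\Var\{\NN_n[\varphi-\psi]\}^{1/2}.
\]
Lemma \ref{l:var}(i) therefore extends the CLT and the convergence of covariances to all of $\mathcal C$, and the limiting form is continuous. Since $r_z=-2i\,\partial_za_z$ and $r_{\overline z}=2i\,\partial_{\overline z}a_z$, differentiating \eqref{cova} gives \eqref{cov}. The same relations show that the $r_z$ and the constants span a dense subspace, which proves uniqueness. Finally, $C_c^\infty\subset\mathcal C$ is dense in $H_s$, so Lemma \ref{l:var}(ii) gives the last assertion. \qed

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

That (a) implies (b) follows from Theorem \ref{t:clt} and \eqref{cheb}. For the other implications we truncate. Given $L\ge2$, put $\hat y=y\one_{|y|\le L}$, and let $\widehat M_n$ be the corresponding matrix. Then
\begin{equation}\label{tr}
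\begin{gathered}
\PP\{\widehat M_n\ne M_n\}\le CL^{-4},\qquad \Var\{|\hat y|^2\}\le C/n,\\
\E\,\hat y\otimes\hat y=n^{-1}(I-\Gamma),\quad \Gamma\ge0,\quad
\|\Gamma\|_2\le\Tr\Gamma=n\E|y|^2\one_{|y|>L}\le C.
\end{gathered}
\end{equation}
We have no information on $\|M_n\|$. The next lemma allows us to pass from bounded test functions to quadratic ones without it.

\begin{lemma}\label{l:psi}
Let $\psi_t(\lambda)=\log(1+t\lambda)-t\lambda+t^2\lambda^2/2$. There are $C_L,t_L>0$ such that $\Var\{\Tr\psi_t(\widehat M_n)\}\le C_Lt^5$ for $0<t\le t_L$ and all $n$.
\end{lemma}

\begin{proof}
We omit the hats and let the constants depend on $L$. By \eqref{tr} and \eqref{quad},
\begin{equation}\label{xA}
\Var\{((xI+A)y,y)\}\le C(x^2+\|A\|_2^2)/n
\end{equation}
for non-random real $x$ and $A$. Let $k=m-1$ and
\[
M=\sum_{\gamma\le k}y_\gamma\otimes y_\gamma,\qquad J=(I+tM)^{-1},\qquad Z=J-I+tM\ge0,
\]
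and put $p=(Jy,y)$, $p_\gamma=(J^\gamma y_\gamma,y_\gamma)$. We claim that
\begin{equation}\label{Z}
\Var\{(Zy,y)\}\le Ct^3/n,
\end{equation}
where the variance is taken over all the vectors.

The rank one formula gives
\[
((Z-Z^\gamma)y,y)=t\,((I-J^\gamma)y_\gamma,y)\,((I+J^\gamma)y_\gamma,y)+\frac{t^2p_\gamma}{1+tp_\gamma}(J^\gamma y_\gamma,y)^2 .
\]
By \eqref{bil}, the last term has second moment $O(t^4n^{-2})$. With $S=\E y^{\otimes4}$, the second moment of the first term is
\[
t^2\,\E\big(S,[(I-J^\gamma)^{\otimes2}\otimes(I+J^\gamma)^{\otimes2}]S\big)\le4t^3\|\E M^\gamma\|\,|S|^2\le Ct^3n^{-2},
\]
since $0\le J^\gamma\le I$ and $I-J^\gamma\le tM^\gamma$. By \eqref{ES}, $\E((Z-\E Z)y,y)^2\le Ct^3/n$.

It remains to study $\E Z$. Let $d$ be the Hilbert--Schmidt distance from $\E J$ to the scalar matrices. Since $\|J-J^\gamma\|_2\le Ct$, the bounds \eqref{ES}, \eqref{bil} and \eqref{xA} give $\Var\{p_\gamma\}\le C(1+d)^2/n$. In the identity
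\[
I-\E J=t\sum_\gamma\E\frac{J^\gamma y_\gamma\otimes y_\gamma}{1+tp_\gamma}
\]
replace $p_\gamma$ by its mean. The error can be estimated by \eqref{bessel}, which remains true when $\E\,y\otimes y\le n^{-1}I$. With $x=tk/(n(1+t\E p_1))=tk/n+O(t^2)$, and with matrix errors measured in $\|\cdot\|_2$, we get
\[
I-\E J=x\,(\E J^1)(I-\Gamma)+O(t^2(1+d))=x(\E J-\Gamma)+O(t^2(1+d)).
\]
Here we used $\|I-\E J^1\|\le Ct$. Thus $\E J=(I+x\Gamma)/(1+x)+O(t^2(1+d))$. For small $t$ this implies $d\le C$, and then
\[
\E Z=\E J-I+\frac{tk}n(I-\Gamma)=x'I+O(t^2),\qquad |x'|\le Ct^2.
\]
Together with \eqref{xA}, this proves \eqref{Z}.

By \eqref{ES} and \eqref{xA}, $\Var\{(My,y)\}\le C/n$. Hence $|y|^2-p=t(My,y)-(Zy,y)$ has variance $O(t^2/n)$, and its mean lies in $[0,Ct]$. As $|y|^2$ and $p$ are bounded, it follows that $\Var\{p\}\le C/n$ and $\Var\{|y|^4-p^2\}\le Ct^2/n$. Finally,
\[
\Tr\psi_t(M+y\otimes y)-\Tr\psi_t(M)=t(Zy,y)+\frac{t^2}2(|y|^4-p^2)+\psi_t(p),
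\]
and $|\psi_t'|\le Ct^3$ on $[0,L^2]$. The right side thus has variance at most $Ct^5/n$. One more application of \eqref{ES} proves the lemma.
\end{proof}

\noindent\emph{Proof that \textup{(b)} implies \textup{(c)}.}
Let $P(\lambda)=p_1\lambda+p_2\lambda^2$. Choose $c_1,c_2,c_3=O(t^{-2})$ with
\[
\sum c_j=0,\qquad t\sum jc_j=p_1,\qquad t^2\sum j^2c_j=-2p_2 .
\]
On $[0,\infty)$ put $P_t(\lambda)=\sum c_j\log(1+jt\lambda)$, so that $P_t-P=\sum c_j\psi_{jt}$. Since $\sum c_j=0$, the function $P_t$ extends to an element of $\mathcal C$. As $t\to0$, it tends to $P$ in $C^1$ on compact subsets of $[0,\infty)$, so $V[P_t]\to V[P]$ for the form \eqref{cheb}. By \eqref{tr} and Lemma \ref{l:psi} there are constants $e_n(t,L)$ such that
\[
\PP\big\{|\NN_n[P]-e_n(t,L)-\NN_n^\circ[P_t]|>\delta\big\}\le CL^{-4}+C_Lt\,\delta^{-2}.
\]
Let $n\to\infty$, then $t\to0$, then $L\to\infty$. A diagonal choice gives constants $e_n$ such that $\NN_n[P]-e_n$ converges to the centered Gaussian law with variance $V[P]$. For $P=\lambda$ and $P=\lambda^2-2(1+c)\lambda$, formula \eqref{cheb} gives $c\theta$ and $(4+2\kappa)c^2$. This is (c).

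\medskip
\noindent\emph{Proof that \textup{(c)} implies \textup{(a)}.}
For variables with bounded variance, the constants in (c) may be replaced by the expectations, by uniform integrability. The trace $\Tr M_n=\sum|y_\alpha|^2$ is a sum of i.i.d.\ variables, and its variance tends to $c\theta$. If $\theta>0$, Feller's theorem gives \eqref{L1}. If $\theta=0$, \eqref{L1} is trivial.

From now on $L=2$. Put $\widehat X=\hat y\otimes\hat y-\E\,\hat y\otimes\hat y$, and let $\widehat\K$ be the covariance operator of $\widehat X$. By \eqref{L1},
\begin{equation}\label{Xhat}
\E\|X-\widehat X\|_2^2\le\E|y|^4\one_{|y|>2}=o(n^{-1}).
\end{equation}
Likewise $\PP\{\widehat M_n\ne M_n\}\to0$, $\|\Gamma\|_2\to0$ and $n\E(|\hat y|^2-1)^4\to0$. Let
\[
h_{\alpha\gamma}=\Tr\widehat X_\alpha\widehat X_\gamma=(\hat y_\alpha,\hat y_\gamma)^2+O(n^{-1}),\qquad U=\sum_{\alpha\ne\gamma}h_{\alpha\gamma}.
\]
Up to an additive constant, $\Tr(\widehat M_n^2-2(1+c)\widehat M_n)$ equals
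\[
U+\sum_\alpha\Big[(|\hat y_\alpha|^2-1)^2+2\Big(\frac{m-1}n-c\Big)|\hat y_\alpha|^2-\frac{2(m-1)}n(\Gamma\hat y_\alpha,\hat y_\alpha)\Big].
\]
The variance of the last sum tends to zero, by the preceding bounds and \eqref{quad}. Since $\E U=0$ and $\E U^2=O(1)$, the variable $U$ converges to a centered Gaussian law.

We next show that $\E U^4=O(1)$. Write $h=h_{12}$ and $\chi=\E\{h^2\,|\,y_1\}$. We have $|h|\le C$ and $\E h^2\le Cn^{-2}$. By isotropy, $\chi\le C\E\{|h|\,|\,y_1\}\le C/n$, so $\E\chi^2\le Cn^{-3}$. The variables $U_\alpha=\sum_{\gamma<\alpha}h_{\alpha\gamma}$ are martingale differences, and $\E_{\alpha-1}U_\alpha^2=\|\sum_{\gamma<\alpha}\widehat\K^{1/2}\widehat X_\gamma\|_2^2$. Expanding fourth moments of sums of independent centered terms, we get
\begin{align*}
\E U_\alpha^4&\le m\E h^4+3m^2\E\chi^2\le Cn^{-1},\\
\E(\E_{\alpha-1}U_\alpha^2)^2&\le m\E\chi^2+3m^2(\E h^2)^2\le Cn^{-2}.
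\end{align*}
The claim follows from the Rosenthal inequality \cite[Theorem 2.12]{HH}: for martingale differences $d_\alpha$ with filtration $\mathcal F_\alpha$,
\begin{equation}\label{ros}
\E\Big|\sum d_\alpha\Big|^4\le C\,\E\Big(\sum\E\{|d_\alpha|^2\,|\,\mathcal F_{\alpha-1}\}\Big)^2+C\sum\E|d_\alpha|^4 .
\end{equation}

Consequently $\E U^3\to0$. Only triple edges and triangles contribute to this moment:
\[
\E U^3=4m(m-1)\,\E h^3+8m(m-1)(m-2)\Tr\widehat\K^3 .
\]
Here $\Tr\widehat\K^3\ge\|\widehat\K\|^3$. Also $\E h^3\ge\E|h|^3-Cn^{-3}$, because $h\ge-C/n$. Since $c>0$, we conclude that
\[
n\|\widehat\K\|\to0,\qquad n^2\E(\hat y,\hat y')^6\to0.
\]
The first relation and \eqref{Xhat} give \eqref{L3}. By \eqref{quad} with $A=y\otimes y$,
\[
\E(y,y')^4\one_{|y|>2}\le Cn^{-1}\E|y|^4\one_{|y|>2}=o(n^{-2}),
\]
so the second relation gives \eqref{L2}. \qed

\medskip
Conditions \eqref{L2} and \eqref{L3} are thus counterparts of the conditions in Hall's CLT for degenerate $U$-statistics \cite{Ha}, applied to $U$.

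\section{Auxiliary results}\label{s:aux}

Here $y$ is a Lindeberg sequence, and we keep the conventions of Section \ref{s:clt}. Our estimates involve the weights only through upper bounds for $m/n$ and $n^{-1}\sum\tau_\alpha^2$. They therefore remain valid when one weight is replaced by zero.

By \eqref{beta} and \eqref{r1}, $\Delta_\alpha+\beta_\alpha u_\alpha\otimes u_\alpha=-\beta_\alpha\cdot(q_\alpha-f_n)\Delta_\alpha$. Hence, by \eqref{apr},
\begin{equation}\label{lin}
\E\|\Delta_\alpha+\beta_\alpha u_\alpha\otimes u_\alpha\|_2^2\le C/n,\qquad \|\E\Delta_\alpha\|_2\le Cn^{-1/2},
\end{equation}
where the second bound uses $\E\,u_\alpha\otimes u_\alpha=n^{-1}\E(G^\alpha)^2$. Applying $\E_\alpha-\E_{\alpha-1}$ to $\Delta_\alpha$ and to $-\beta_\alpha u_\alpha\otimes u_\alpha$, we obtain the martingale differences
\[
D_\alpha=\G_\alpha-\G_{\alpha-1},\qquad \widetilde D_\alpha=-\beta_\alpha\E_\alpha\{G^\alpha X_\alpha G^\alpha\}.
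\]
It follows from \eqref{r1}, \eqref{lin}, \eqref{Q} and \eqref{bil} that
\begin{equation}\label{D}
\begin{gathered}
\|D_\alpha\|_2\le C,\qquad \E\|D_\alpha-\widetilde D_\alpha\|_2^2\le C/n,\\
\E Q(D_\alpha-\widetilde D_\alpha)=o(n^{-2}),\qquad \E Q(\widetilde D_\alpha)\le C\E|(G^\alpha y_\alpha,y)|^4\le Cn^{-2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lin}
\textup{(i)} The variables $q_\alpha-f_n$ have the Lindeberg property. In particular, there is a constant $C_0$ such that $\PP\{|b_\alpha|>C_0\}=o(n^{-1})$.

\textup{(ii)} $\|\G-f_nI\|\to0$ and $\|\E G^\alpha-f_nI\|\to0$.
\end{lemma}

\begin{proof}
(i) The variable $q_\alpha-f_n$ has the law of $(G^\alpha y,y)-f_n$, which equals
\[
(n^{-1}\Tr G^\alpha-f_n)+f_n(|y|^2-1)+\Tr X(\G-f_nI-\Delta_\alpha)+\sum_\gamma\Tr XD_\gamma .
\]
The first term has mean $o(1)$ by \eqref{apr}, and variance $O(n^{-2})$ by Lemma \ref{l:var}(i). The second has the Lindeberg property by \eqref{L1}. The third has second moment $O(\eps_n/n)$.

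In the last sum we may replace $D_\gamma$ by $\widetilde D_\gamma$, by \eqref{D}. We then replace $X$ by $\widehat X$, and afterwards $X_\gamma$ by $\widehat X_\gamma$, the truncation being at level $2$. By \eqref{Q}, \eqref{L3} and \eqref{Xhat},
\begin{equation}\label{Qhat}
\E|\Tr\widehat XA|^2\le o(n^{-1})\|A\|_2^2 .
\end{equation}
Together with \eqref{Q} and \eqref{Xhat}, this shows that each replacement changes the $\gamma$th term by a martingale difference with second moment $o(n^{-2})$. The filtration here is $\mathcal F_\gamma=\sigma(y,y_1,\dots,y_\gamma)$. It therefore suffices to show that $\E|\sum d_\gamma|^4=o(n^{-1})$, where
\[
d_\gamma=\beta_\gamma\E\{\Tr\widehat XG^\gamma\widehat X_\gamma G^\gamma\,|\,\mathcal F_\gamma\}.
\]
By \eqref{Qhat} and $\|\widehat X\|_2\le C$, the sum of the conditional variances of the $d_\gamma$ is bounded by a non-random $o(1)$. Its expectation is $O(n^{-1})$ by \eqref{D}. So the first term on the right of \eqref{ros} is $o(n^{-1})$. Next, $\Tr\widehat XG^\gamma\widehat X_\gamma G^\gamma=(G^\gamma\hat y_\gamma,\hat y)^2+O(n^{-1})$. By \eqref{bil} applied to $\hat y$, and by \eqref{L2},
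\[
\E|d_\gamma|^4\le C\E(\hat y,\hat y')^8+Cn^{-4}=o(n^{-2}).
\]
This proves the Lindeberg property. The second assertion follows, since $|b_\alpha|\le2/|\Im f_n|$ when $|q_\alpha-f_n|\le|\Im f_n|/2$.

(ii) Use \eqref{dyson} with $p=f_n$ and $R=f_nI$. By \eqref{lin}, the terms containing $\E\Delta_\alpha$ contribute $O(n^{-1/2})$. Let $e,e'$ be complex unit vectors. By \eqref{Q}, $\E|(y,e)|^4\le\eps_n/n+n^{-2}=o(n^{-1})$. If $|b_\alpha|\le C_0$, then \eqref{v} gives $|(v_\alpha,e)|\le C|q_\alpha-f_n||(y_\alpha,G^\alpha e)|$. By the H\"older inequality and \eqref{apr}, this event contributes $o(n^{-1})$ to $\E|(v_\alpha,e)(y_\alpha,e')|$.

On the complementary event use $|v_\alpha|\le C(1+|\tau_\alpha|)|y_\alpha|$. By (i) and \eqref{L1}, $\E|y_\alpha|^2\one_{|b_\alpha|>C_0}=o(n^{-1})$, so the Schwarz inequality bounds the contribution by $(1+|\tau_\alpha|)\,o(n^{-1})$. Summing over $\alpha$ proves the first limit. The second then follows from \eqref{lin}.
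\end{proof}

Fix $\gamma$. Let $A_1=G^\gamma(z_1)$, and let $A_2$ be obtained from $G^\gamma(z_2)$ by replacing $y_{\gamma+1},\dots,y_m$ with new independent copies. Put
\[
\mathbf A=A_1\otimes A_1\otimes A_2\otimes A_2 .
\]
A symmetric tensor $T$ of order four can be viewed as an operator on $\mathbb C^n\otimes\mathbb C^n$. We denote its operator norm by $\|T\|$.

\begin{lemma}\label{l:T}
Let $T=T_n$ be non-random real symmetric tensors of order four with $|T|=O(1)$ and $\|T\|\to0$. Then $(T,\mathbf AT)-f_1^2f_2^2|T|^2\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Removing one sample vector $y$ from one of the four factors changes that factor by a matrix $b\,u\otimes u$. Here $u=Ay$, the matrix $A$ is independent of $y$, and $\|A\|\le C$. Moreover, $|b||u|^2\le C$, and $|b|\le C_0$ outside an event of probability $o(n^{-1})$.

\emph{The variance.} Let $T(u)$ be the contraction of $T$ with $u$ in one index. Then $|T(u)|^2=(\Pi u,\overline u)$, where $\Pi\ge0$ and $\Tr\Pi=|T|^2$. By telescoping, removing $y$ from all the factors that contain it changes $(T,\mathbf AT)$ by at most four terms, each bounded by $C|b||T(u)|^2$. This quantity is bounded by a constant, and \eqref{Q} gives $\E|T(u)|^4\le C(\eps_n/n+n^{-2})$. Its second moment is therefore $o(n^{-1})$. By \eqref{ES}, $\Var\{(T,\mathbf AT)\}\to0$.

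\emph{The mean.} For each index $\alpha\ne\gamma$ in turn, replace the $\alpha$th sample vectors of the four factors by four independent copies of $y$. We claim that each step changes the mean by $o(n^{-1})$.

Write each factor as its part without the $\alpha$th vector plus a rank one matrix, and expand the tensor product. The terms with at most one rank one matrix have the same mean before and after the step. Group the other terms according to the positions $i<j$ of the first two rank one matrices. Each group is bounded by
\[
C|b_i||b_j|\,|T(u_i\otimes u_j)|^2 .
\]
This is bounded by a constant, so we may discard the event $\max(|b_i|,|b_j|)>C_0$. The sample vectors in $u_i$ and $u_j$ are either independent or equal. If they are independent, isotropy gives $\E|T(u_i\otimes u_j)|^2\le C|T|^2n^{-2}$. If they are equal, we write $y\otimes y=X+n^{-1}I$ and get
\[
\E|T(u_i\otimes u_j)|^2\le C|T|^2\|\K\|+C\|T\|^2n^{-1}=o(n^{-1}).
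\]
This proves the claim. After all the steps the four factors are independent, and the mean is $(T,(\E A_1\otimes\E A_1\otimes\E A_2\otimes\E A_2)T)$. It remains to apply Lemma \ref{l:lin}(ii).
\end{proof}

\begin{lemma}\label{l:Q}
Relation \eqref{Qlim} holds uniformly in $0\le\alpha\le m$.
\end{lemma}

\begin{proof}
The matrices $\G_\gamma$, $D_\gamma$, $\widetilde D_\gamma$ are taken at $z_1$, and the same matrices with a prime at $z_2$. Put $t_{ij}=n^{-1}\Tr A_iA_j$. By \eqref{Q}, the variance of $(A_iy,A_jy)$ over $y$ is $O(\eps_n)$, and its mean over $y$ is $t_{ij}$.

\emph{Step 1. The limit of $t_{12}$.} Let $t_\gamma=n^{-1}\E\Tr\G_\gamma\G_\gamma'$. By \eqref{r1} and \eqref{ES}, $\E t_{12}=t_{\gamma-1}+o(1)$ and $\Var\{t_{12}\}=O(n^{-1})$. By \eqref{D},
\begin{align*}
n(t_\gamma-t_{\gamma-1})&=\E\Tr D_\gamma D_\gamma'=s_\gamma\E\Tr A_1XA_1A_2XA_2+o(1)\\
&=s_\gamma\E(A_1y,A_2y)^2+o(1)=s_\gamma t_{\gamma-1}^2+o(1),
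\end{align*}
and $t_0=f_1f_2+o(1)$. The sequence $f_1f_2/(1-w_\gamma)$ satisfies the same relations. Both sequences are bounded, so the discrete Gronwall inequality shows that their difference is $o(1)$. Hence
\begin{equation}\label{t12}
t_{12}=\frac{f_1f_2}{1-w_{\gamma-1}}+o(1)\quad\text{in }L^2 .
\end{equation}

\emph{Step 2. The conditional increments.} We have $\E_{\gamma-1}Q(\widetilde D_\gamma,\widetilde D_\gamma')=s_\gamma\E_{\gamma-1}W$, where
\[
W=\E_{y,y'}\{\Tr(XA_1X'A_1)\,\Tr(XA_2X'A_2)\}
\]
and the expectation is over $y,y'$ only. For symmetric $A$, the four terms on the right of
\[
(Ay,y')^2=\Tr XAX'A+n^{-1}\Tr XA^2+n^{-1}\Tr X'A^2+n^{-2}\Tr A^2
\]
lie in four mutually orthogonal subspaces of $L^2$ (the Hoeffding decomposition). With $S=\E y^{\otimes4}$ this gives
\[
n^2(S,\mathbf AS)=n^2W+t_{11}t_{22}+O(\eps_n).
\]
Let $S_0$ be the fourth moment tensor of the centered isotropic Gaussian vector, and let $T=n(S-S_0)$. By the Wick formula,
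\begin{align*}
n^2(S_0,\mathbf AS)&=\E_y\{(A_1y,A_1y)(A_2y,A_2y)+2(A_1y,A_2y)^2\}\\
&=t_{11}t_{22}+2t_{12}^2+o(1).
\end{align*}
The same asymptotic formula holds for $n^2(S_0,\mathbf AS_0)$. Since $\mathbf A$ is symmetric, it follows that
\[
n^2(S,\mathbf AS)=(T,\mathbf AT)+t_{11}t_{22}+2t_{12}^2+o(1).
\]
This calculation is valid for any bounded symmetric $A_1,A_2$, and for $A_1=A_2=I$ it gives $|T|^2\to\kappa$. As an operator, $S-S_0$ is the difference between $\K$ and its Gaussian counterpart, so $\|T\|\le\eps_n+2/n\to0$. Lemma \ref{l:T} and \eqref{t12} now yield, in $L^1$,
\begin{equation}\label{W}
n^2W=f_1^2f_2^2\Big(\kappa+\frac2{(1-w_{\gamma-1})^2}\Big)+o(1)=f_1^2f_2^2\Lambda''(w_{\gamma-1})+o(1).
\end{equation}

\emph{Step 3. Summation.} Put $Y_\alpha=f_1I+\sum_{\gamma\le\alpha}\widetilde D_\gamma$ and $Y'_\alpha=f_2I+\sum_{\gamma\le\alpha}\widetilde D'_\gamma$. By \eqref{apr}, \eqref{Q}, \eqref{D} and orthogonality,
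\[
n\E Q(\G_\alpha-Y_\alpha)\to0,\qquad n\E Q(Y_\alpha)\le C,
\]
and likewise at $z_2$. So it is enough to consider
\begin{align*}
nQ(Y_\alpha,Y'_\alpha)=f_1f_2\theta_n&+n\sum_{\gamma\le\alpha}\big[Q(Y_{\gamma-1},\widetilde D'_\gamma)+Q(\widetilde D_\gamma,Y'_{\gamma-1})\big]\\
&+n\sum_{\gamma\le\alpha}Q(\widetilde D_\gamma,\widetilde D'_\gamma).
\end{align*}
The first sum is a martingale. We have $Q(Y_{\gamma-1},\widetilde D'_\gamma)=\Tr((\K Y_{\gamma-1})\widetilde D'_\gamma)$. By both inequalities in \eqref{Q}, its second moment is at most $C(\eps_n/n)^2\E Q(Y_{\gamma-1})$, and the other term is similar. Hence $n$ times the first sum is $O(\eps_n)$ in $L^2$.

For the second sum let $x_\gamma=nQ(D_\gamma,D'_\gamma)$. By \eqref{D} and \eqref{Q},
\[
\E|x_\gamma-nQ(\widetilde D_\gamma,\widetilde D'_\gamma)|=o(n^{-1}),\qquad \E|x_\gamma|\le C/n,\qquad |x_\gamma|\le C\eps_n .
\]
Thus $\sum_{\gamma\le\alpha}(x_\gamma-\E_{\gamma-1}x_\gamma)$ has second moment $O(\eps_n)$. We may therefore replace each term of the second sum by its conditional expectation, with a total error $o(1)$ in $L^1$. By \eqref{W} and \eqref{wa},
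\begin{align*}
nQ(Y_\alpha,Y'_\alpha)&=f_1f_2\Big(\theta+\sum_{\gamma\le\alpha}(w_\gamma-w_{\gamma-1})\Lambda''(w_{\gamma-1})\Big)+o(1)\\
&=f_1f_2\Lambda'(w_\alpha)+o(1)
\end{align*}
in $L^1$, since $\Lambda'(0)=\theta$.
\end{proof}

\end{document}
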